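\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim*}{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Hahn--Banach property of non-Archimedean Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is independent of ZFC whether every Banach space over $\mathbb{C}_p$ that satisfies the Hahn--Banach theorem is of countable type. This settles Schikhof's problem on strongly polar spaces for Polish fields. Counterexamples exist under $\mathrm{MA}(\aleph_1)$ and under $\diamondsuit$, while there are none in a suitable forcing extension. It is also independent of ZFC whether every nonseparable Banach space over $\mathbb{C}_p$ contains a copy of $c_0(\omega_1)$.
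\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Ingleton \cite{Ingleton}, the Hahn--Banach theorem holds over a complete non-Archimedean valued field $K$ precisely when $K$ is spherically complete. This excludes the field $\mathbb{C}_p$ of $p$-adic complex numbers. When $K$ is not spherically complete, the Banach space $\ell^\infty/c_0$ has no nonzero continuous linear functional \cite[Chapter 4]{vanRooij}. Nevertheless, on spaces of \emph{countable type} functionals can always be extended, at the cost of a factor $1+\varepsilon$ in the norm.

The locally convex spaces with this extension property are the \emph{strongly polar} spaces of Schikhof \cite{Schikhof}. A problem going back to that work asks whether, over a field that is not spherically complete, every strongly polar space is of countable type; see also \cite[Chapter 4]{PGS}. The space $\ell^\infty/c_0$ rules out the obvious candidates for a counterexample. Over $\mathbb{C}_p$, it shows that neither $\ell^\infty$ nor $c_0(I)$ with $|I|\geq 2^{\aleph_0}$ is strongly polar. As far as we know, neither answer to the problem has previously been shown to be consistent.

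In this paper we solve the problem for \emph{Polish} fields. These include $\mathbb{C}_p$ and the completion of any algebraic extension of a local field. Over such a field, a Banach space is of countable type if and only if it is separable. Fields that are not separable are not treated here.

\begin{theorem}\label{Theorem:main}
Let $K$ range over the Polish non-Archimedean valued fields that are not spherically complete.
\begin{enumerate}
\item Assume $\mathrm{MA}(\kappa)$. Then every Banach space over $K$ of density at most $\kappa$ is strongly polar. In particular, $\mathrm{MA}(\aleph_1)$ implies that $c_0(\omega_1)$ is strongly polar.
\item Assume $\diamondsuit$. Then there is a nonseparable strongly polar Banach space over $K$.
\item It is relatively consistent with ZFC that, for every $K$, every Banach space over $K$ whose closed subspaces are all weakly closed is separable, and every strongly polar locally convex space over $K$ is of countable type.
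\end{enumerate}
Thus the assertion that every strongly polar space over $\mathbb{C}_p$ is of countable type is independent of ZFC.
\end{theorem}

Normed spaces of countable type are characterized in \cite{frames} by the countability of their $t$-frames, which generalize $t$-orthogonal sets. The next result shows that ZFC does not decide whether $t$-orthogonal sets suffice for this purpose.

\begin{theorem}\label{Theorem:orthogonal}
Let $K$ be as in Theorem \ref{Theorem:main}.
\begin{enumerate}
\item Assume $\mathrm{MA}(\aleph_1)$. Then every nonseparable Banach space over $K$ contains an uncountable $t$-orthogonal set for every $t\in(0,1)$, and hence an isomorphic copy of $c_0(\omega_1)$.
\item Assume $\diamondsuit$. Then some nonseparable Banach space over $K$ contains no isomorphic copy of $c_0(\omega_1)$.
\end{enumerate}
\end{theorem}

Lemma \ref{Lemma:rigidity} adapts the rigidity argument in Lupini's classification of non-Archimedean operator ranges \cite[Lemma 3.3]{Lupini}. Over a Polish field, an open lattice in a separable space is a subgroup of \emph{countable index}, and by the Baire Category Theorem a closed subgroup of countable index in a Polish group is open. We apply this argument to a Polish group of formal series, and find that a functional extends with the same norm along only a meager set of them. Countable index also yields the chain conditions and the preservation property of our forcing notions. The space in Theorem \ref{Theorem:main}(2) is built by a well-founded recursion in which the value of a functional at a node is a limit of earlier values, as in \cite[Theorem 5.1]{Lupini}.

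Several other ideas are borrowed. The use of nested balls to obstruct extensions is classical \cite[Chapter 4]{vanRooij}. Finite approximations to a homomorphism under Martin's Axiom come from Shelah's solution of the Whitehead problem \cite{Whitehead}. In contrast with that problem, Martin's Axiom and $\diamondsuit$ give the same answer here, and the opposite answer requires a third model. We obtain it using the stable posets of Avraham and Shelah \cite{stable}. Theorem \ref{Theorem:orthogonal} parallels the results of Shelah \cite{Shelah} and Todorcevic \cite{Todorcevic} on biorthogonal systems in real Banach spaces.

The paper has four further sections. Section \ref{Section:set-theory} collects the set-theoretic tools. Section \ref{Section:spaces} discusses strongly polar spaces and contains the rigidity argument. Section \ref{Section:approximations} studies two posets of finite approximations. Section \ref{Section:realization} builds the space under $\diamondsuit$ and the forcing extension, and deduces the two theorems.

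\section{Set-theoretic principles}\label{Section:set-theory}

We refer to \cite{Jech,Kunen} for forcing and infinite combinatorics, and to \cite{Kechris} for Baire category.

\subsection{Axioms}

A poset is \emph{ccc} if all its antichains are countable. For an infinite cardinal $\kappa$, the axiom $\mathrm{MA}(\kappa)$ says that for any $\kappa$ dense subsets of a ccc poset there is a filter meeting all of them.

We use $\diamondsuit$ in the following standard form. Let $(Z_\delta)_{\delta<\omega_1}$ be an increasing sequence of countable sets, continuous at limits, with union $Z$. Then there are functions $g_\delta:Z_\delta\to\mathbb{R}$ such that, for every $g:Z\to\mathbb{R}$, the set $\{\delta:g|_{Z_\delta}=g_\delta\}$ is stationary. Each of $\mathrm{MA}(\aleph_1)$ and $\diamondsuit$ is relatively consistent with ZFC, and $\diamondsuit$ implies CH.

\subsection{Luzin sets}

A \emph{Luzin set} is a set $L\subseteq\omega^\omega$ of size $\aleph_1$ whose intersection with every nowhere dense set is countable. Luzin sets exist under CH, and they are not meager. Every nonempty perfect Polish space has a dense $G_\delta$ subset homeomorphic to $\omega^\omega$. Hence, if there is a Luzin set, every such space has a nonmeager subset of size $\aleph_1$.

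Whether $A\subseteq\omega^\omega$ is nowhere dense depends only on the tree of finite initial segments of elements of $A$. In particular, it is not affected by forcing.

\subsection{Stable posets}

The following is a convenient variant of the notion from \cite{stable}.

\begin{definition}
A poset $\mathbb{P}$ is \emph{stable} if, for every countable $P_0\subseteq\mathbb{P}$, there are only countably many sets of the form $\{q\in P_0:q\text{ is compatible with }p\}$ with $p\in\mathbb{P}$.
\end{definition}

The next lemma is a standard kind of preservation result. We include the proof.

\begin{lemma}\label{Lemma:Luzin}
A Luzin set $L$ remains a Luzin set after any finite support iteration of stable ccc posets.
\end{lemma}

\begin{proof}
Consider first a single stable ccc poset. Let $\dot A$ be a name for a nowhere dense set contained in $L$, and let $\dot T$ name its tree of initial segments. For $s\in\omega^{<\omega}$ choose a maximal antichain $P_s$ among the conditions forcing $s\notin\dot T$. For a condition $p$, the tree
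\[
T_p:=\{s:p\Vdash s\in\dot T\}=\{s:p\text{ is incompatible with every element of }P_s\}
\]
has a nowhere dense set of branches $[T_p]$. Since $\bigcup_sP_s$ is countable, there are only countably many trees $T_p$. Thus $\dot A$ is forced to lie in the countable set $\bigcup_p(L\cap[T_p])$.

Now argue by induction on the length $\lambda$ of the iteration, which is ccc. Only limit $\lambda$ remain. Let $G$ be generic, and let $A=\dot A^G\subseteq L$ be nowhere dense. If $\lambda$ has uncountable cofinality, then the tree $T$ of $A$ lies in an intermediate model, where $L\cap[T]$ is countable. Otherwise, take $(\lambda_n)$ cofinal in $\lambda$. Then $A$ is the union of the sets
\[
A_n:=\{x\in L:\text{some }p\in G\cap\mathbb{P}_{\lambda_n}\text{ forces }x\in\dot A\text{ in }\mathbb{P}_\lambda\}.
\]
Each $A_n$ is nowhere dense and lies in an intermediate model, so it is countable.
\end{proof}

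\section{Non-Archimedean Banach spaces and lattices}\label{Section:spaces}

Background on non-Archimedean functional analysis can be found in \cite{PGS,vanRooij}.

\subsection{Normed spaces}

From now on, $K$ is a complete separable non-Archimedean valued field such that $|K^\times|$ is dense in $(0,\infty)$. For a complete separable field, this density is equivalent to the failure of spherical completeness \cite[Section 20]{calculus}. Vector spaces are over $K$, and seminorms are real-valued and ultrametric. For $a\in K^n$ we write $|a|=\max_i|a_i|$, and $e_1,\ldots,e_n$ is the standard basis.

A ball of positive radius around $0$ in a normed space is an \emph{open lattice}, that is, an open submodule over the valuation ring. If the space is separable, such a ball has countable index.

For a seminorm $p$ and a subspace $D$, put $p(x,D)=\inf_{y\in D}p(x-y)$. When $p$ is the given norm, we write $d(x,D)$. If $p$ is a continuous seminorm on a normed space, $\|p\|_D$ is the least $C\geq0$ such that $p\leq C\|\cdot\|$ on $D$. Norms of functionals are defined in the same way. By density of $|K^\times|$,
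\begin{equation}\label{eq:norming}
0\leq b<r\|p\|_D\quad\Longrightarrow\quad\text{there is }v\in D\text{ with }\|v\|\leq r\text{ and }p(v)>b.
\end{equation}

\begin{lemma}\label{Lemma:basic}
Let $p$ be a seminorm on a vector space $E$, and let $D$ be a subspace.
\begin{enumerate}
\item If $\theta\geq1$ and $p(z)\leq\theta p(z,D)$, then $\max\{p(y),p(\lambda z)\}\leq\theta p(y+\lambda z)$ for all $y\in D$ and $\lambda\in K$.
\item If $p$ is a norm, $\dim E=n<\infty$, and $\theta>1$, then there is a linear isomorphism $T:K^n\to E$ with $|a|\leq p(Ta)\leq\theta|a|$ for all $a$.
\item Suppose that $(E,p)$ is separable and $0<M<M'$. Then every functional $f$ on $D$ with $|f|\leq Mp$ has a linear extension to $E$ with $|f|\leq M'p$.
\end{enumerate}
\end{lemma}

Item (1) is immediate from the ultrametric inequality. Items (2) and (3) are classical; see \cite[Chapter 3]{vanRooij} and \cite[Chapters 2 and 4]{PGS}.

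Let $0<t\leq1$. A set of nonzero vectors is \emph{$t$-orthogonal} if $\|\sum_i\lambda_ix_i\|\geq t\max_i\|\lambda_ix_i\|$ for all distinct $x_1,\ldots,x_n$ in the set and all scalars $\lambda_i$. After rescaling, one sees that a Banach space contains an isomorphic copy of $c_0(\omega_1)$ if and only if it contains an uncountable $t$-orthogonal set for some $t$.

\subsection{Strongly polar spaces}

A seminorm $p$ is \emph{polar} if $p=\sup\{|f|:f\text{ linear},\ |f|\leq p\}$. A locally convex space is \emph{strongly polar} if all its continuous seminorms are polar. By Lemma \ref{Lemma:basic}(3), if $(E,p)$ is separable then $p$ is polar, and countably many functionals suffice in the supremum.

\begin{lemma}\label{Lemma:implications}
For a Banach space $E$, each of the following conditions implies the next:
\begin{enumerate}
\item $E$ is separable;
\item $E$ is strongly polar;
\item every continuous functional on a subspace of $E$ has a continuous linear extension to $E$;
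\item every closed subspace of $E$ is weakly closed.
\end{enumerate}
\end{lemma}

\begin{proof}
We have just seen that (1) implies (2). Assume (2), let $f$ be a continuous functional on a subspace, and let $f(x)=1$. The seminorm $d(\cdot,\ker f)$ is polar and is nonzero at $x$. So there is a continuous functional $g$ that vanishes on $\ker f$ but not at $x$, and $g/g(x)$ extends $f$. Finally, assume (3). If $D$ is closed and $x\notin D$, extend a functional on $D+Kx$ with kernel $D$ to separate $x$ from $D$.
\end{proof}

For a continuous seminorm $p$ on a locally convex space $E$, let $\widehat E_p$ be the Banach completion of $E/\ker p$. Then $E$ is \emph{of countable type} if and only if every $\widehat E_p$ is separable. A continuous seminorm that is polar on a dense subspace is polar. Hence, if $E$ is strongly polar, so is every $\widehat E_p$. Schikhof's problem therefore reduces to Banach spaces.

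\subsection{Pseudo-sums}

Fix $r_n=1+2^{-n}$ for $n<\omega$. For a normed space $D$, define
\[
\mathcal{N}(D):=\prod_{n<\omega}\{v\in D:\|v\|\leq r_n\}.
\]
If $D$ is a nonzero separable Banach space, this is a perfect Polish group in the product topology. For $u\in\mathcal{N}(D)$, put $s_n(u)=\sum_{k<n}u_k$. A vector $x$ in a normed space containing $D$ is a \emph{pseudo-sum} of $u$ if $\|x-s_n(u)\|\leq r_n$ for every $n$.

Let $x$ be a new vector. For a continuous seminorm $q$ on $D$ and $c\geq0$, the formula
\begin{equation}\label{eq:extension}
q^{u,c}(y+\lambda x):=\max\Big\{c|\lambda|,\ \limsup_nq\big(y+\lambda s_n(u)\big)\Big\}
\end{equation}
defines a seminorm on $D\oplus Kx$ extending $q$. Taking $q$ to be the norm and $c=1$, we obtain a normed space $D[u]$ in which $x$ is a pseudo-sum of $u$ and $d(x,D)=1$. In general, $q^{u,c}\leq\max\{c,\|q\|_D\}\|\cdot\|$ on $D[u]$.

\subsection{Rigidity}

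The following lemma adapts the argument of \cite[Lemma 3.3]{Lupini}.

\begin{lemma}\label{Lemma:rigidity}
Let $D$ be a separable Banach space, and let $f$ be a continuous functional on $D$ of norm $M>0$. Let $A$ be the set of $u\in\mathcal{N}(D)$ for which there is $a\in K$ with $|a-f(s_n(u))|\leq Mr_n$ for all $n$. Then $A$ is meager.
\end{lemma}

\begin{proof}
Consider the closed subgroup
\[
C:=\{u\in\mathcal{N}(D):|f(s_n(u))|\leq Mr_n\text{ for all }n\}.
\]
If $a,a'$ witness that $u,u'\in A$, and $|a-a'|\leq M$, then $u-u'\in C$. The ball of radius $M$ has countable index in $K$, so countably many cosets of $C$ cover $A$. If $A$ is not meager, then $C$ has nonempty interior, and is therefore open.

By \eqref{eq:norming}, for each $n$ there is $v_n\in D$ with $\|v_n\|\leq r_n$ and $|f(v_n)|>Mr_{n+1}$. The sequence with $v_n$ in position $n$ and $0$ elsewhere is not in $C$. These sequences converge to $0$ in $\mathcal{N}(D)$, so $C$ is not open.
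\end{proof}

\begin{proposition}\label{Proposition:obstruction}
Suppose that there is a Luzin set. Then:
\begin{enumerate}
\item there is a nonzero Banach space $X$ of density at most $\aleph_1$ with no nonzero continuous functional;
\item every Banach space containing an isomorphic copy of $c_0(\omega_1)$ has a closed subspace that is not weakly closed.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We build an increasing sequence $(X_\alpha)_{\alpha<\omega_1}$ of separable Banach spaces, starting from $X_0=K$ and completing the union at limit stages. Once $X_\alpha$ is defined, fix a nonmeager set $L_\alpha\subseteq\mathcal{N}(X_\alpha)$ of size $\aleph_1$. At successor stages put $X_{\beta+1}=X_\beta[u]$ for some $u\in\bigcup_{\alpha\leq\beta}L_\alpha$. By bookkeeping, we arrange that every element of every $L_\alpha$ is used. The union $X$ is a Banach space of density at most $\aleph_1$.

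Suppose that $f$ is a functional on $X$ of norm $M\in(0,\infty)$. Its restriction to some $X_\alpha$ also has norm $M$. Every $u\in L_\alpha$ has a pseudo-sum $x\in X$, and then $|f(x)-f(s_n(u))|\leq Mr_n$ for all $n$. By Lemma \ref{Lemma:rigidity}, $L_\alpha$ is meager, a contradiction.

(2) Map the unit vectors of $c_0(\omega_1)$ onto a dense subset of the unit ball of $X$. This defines a continuous linear map $T:c_0(\omega_1)\to X$, which is surjective and open by successive approximation. A continuous functional on $c_0(\omega_1)$ that vanishes on $\ker T$ factors through $X$, and so is zero. Hence, in any Banach space containing $c_0(\omega_1)$, the weak closure of $\ker T$ contains $c_0(\omega_1)$.
\end{proof}

\section{Finite approximations}\label{Section:approximations}

In this section we study a poset that adds a functional and a poset that adds a $t$-orthogonal set.

\subsection{Pressing down}

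Both chain conditions rest on the following consequence of countable index.

\begin{lemma}\label{Lemma:pressing}
Let $(D_\delta)_{\delta<\omega_1}$ be an increasing sequence of separable subspaces of a normed space $E$, with $D_\delta=\bigcup_{\gamma<\delta}D_\gamma$ for limit $\delta$. For each $\delta$, let $V_\delta\subseteq\bigcup_\gamma D_\gamma$ be a finite-dimensional subspace, and let $N_\delta$ be a norm on $V_\delta$ with $d(\cdot,D_\delta)\leq N_\delta$. Let $\theta>1$.

Then there are an uncountable $S\subseteq\omega_1$, an integer $n$, linear isomorphisms $T_\delta:K^n\to V_\delta$ for $\delta\in S$, and a linear map $R:K^n\to E$ such that, for all $\delta\in S$ and $a\in K^n$:
\begin{enumerate}
\item $Ra\in D_\delta$, and $V_\gamma\subseteq D_\delta$ for every $\gamma\in S\cap\delta$;
\item $|a|\leq N_\delta(T_\delta a)$ and $\|T_\delta a-Ra\|\leq\theta|a|$.
\end{enumerate}
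\end{lemma}

\begin{proof}
By Lemma \ref{Lemma:basic}(2), choose $T_\delta$ with $|a|\leq N_\delta(T_\delta a)$ for all $a$ and $N_\delta(T_\delta e_i)<\theta$ for all $i$. For limit $\delta$ there is $\alpha<\delta$ such that $d(T_\delta e_i,D_\alpha)<\theta$ for all $i$. By Fodor's Lemma, $\alpha$ and $n=\dim V_\delta$ are constant on a stationary set. The ball of radius $\theta$ has countable index in $D_\alpha$. So there are $w_1,\ldots,w_n\in D_\alpha$ such that, for uncountably many of these $\delta$, we have $\|T_\delta e_i-w_i\|\leq\theta$ for all $i$. Put $Re_i=w_i$, and thin out the set of these $\delta$ to obtain (1).
\end{proof}

\subsection{Functionals}

\begin{proposition}\label{Proposition:MA}
Assume $\mathrm{MA}(\kappa)$. Then the norm of every normed space $E$ of density at most $\kappa$ is polar.
\end{proposition}

\begin{proof}
Fix a nonzero $e\in E$ and $M>1/\|e\|$. Since $|K^\times|$ is dense, it suffices to find a functional $f$ on $E$ with $f(e)=1$ and $\|f\|\leq M$.

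Let $\mathbb{P}$ consist of the triples $(V,f,\varepsilon)$, where $V$ is a finite-dimensional subspace containing $e$, $f$ is a functional on $V$ with $f(e)=1$ and $\|f\|<M$, and $\varepsilon>0$ is rational. Declare that $(V',f',\varepsilon')$ extends $(V,f,\varepsilon)$ if
\[
V\subseteq V',\qquad\varepsilon'\leq\varepsilon,\qquad\big\|f'|_V-f\big\|\leq\varepsilon.
\]
This relation is transitive by the ultrametric inequality. By Lemma \ref{Lemma:basic}(3), for every $x\in E$ and $k\geq1$ the conditions with $x\in V$ and $\varepsilon\leq1/k$ form a dense set.

Suppose that a filter meets these sets for all $k$ and all $x$ in a dense subset of $E$ of size at most $\kappa$. Its functionals then converge pointwise on the span of that subset. The limit extends by continuity to the required functional. It remains to prove that $\mathbb{P}$ is ccc.

Let $(V_\delta,f_\delta,\varepsilon_\delta)$, $\delta<\omega_1$, be conditions. We may assume that $\varepsilon_\delta=\varepsilon$ and $\|f_\delta\|<M_0$ for fixed $\varepsilon$ and $M_0<M$. Choose $\theta>1$ with $\theta M_0<M$, and put $\eta=\varepsilon/M$. Apply Lemma \ref{Lemma:pressing} with
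\[
D_\delta=\sum_{\gamma<\delta}V_\gamma,\qquad N_\delta(v)=\max\{d(v,D_\delta),\eta\|v\|\}.
\]
For $\delta\in S$, extend $f_\delta$ to $V_\delta+R(K^n)$ with norm at most $M_0$. The ball of radius $M_0$ has countable index in $K$. So there are $\gamma<\delta$ in $S$ such that $|(f_\delta-f_\gamma)(Ra)|\leq M_0|a|$ for all $a$.

Let $y\in V_\gamma$ and $v=T_\delta a\in V_\delta$, and put $\nu=\max\{\|y+v\|,\eta\|v\|\}$. Since $y\in D_\delta$, we have $|a|\leq\nu$. Hence $\|v-Ra\|\leq\theta\nu$ and $\|y+Ra\|\leq\theta\nu$. It follows that
\[
|f_\gamma(y)+f_\delta(v)|=\big|f_\gamma(y+Ra)+(f_\delta-f_\gamma)(Ra)+f_\delta(v-Ra)\big|\leq\theta M_0\nu.
\]
Give the external direct sum $(V_\gamma+V_\delta)\oplus V_\delta$ the norm $\|(w,v)\|=\max\{\|w\|,\eta\|v\|\}$. We have shown that
\[
h(y+v,v):=f_\gamma(y)+f_\delta(v)\qquad(y\in V_\gamma,\ v\in V_\delta)
\]
defines a functional of norm at most $\theta M_0$ on a subspace. Extend $h$ to the whole direct sum with norm less than $M$, and put $g(w)=h(w,0)$. Then $g=f_\gamma$ on $V_\gamma$, while for $v\in V_\delta$,
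\[
|f_\delta(v)-g(v)|=|h(0,v)|\leq M\eta\|v\|=\varepsilon\|v\|.
\]
Thus $(V_\gamma+V_\delta,g,\varepsilon)$ extends both conditions.
\end{proof}

\subsection{Orthogonal sets}

Fix $t\in(0,1)$. Given a sequence $(x_\beta)_{\beta<\omega_1}$ in a normed space and $F\subseteq\omega_1$, write $E_F$ for the linear span of $\{x_\beta:\beta\in F\}$. In particular, $E_\beta$ is spanned by the vectors preceding $x_\beta$. Every nonseparable normed space contains a sequence with
\begin{equation}\label{eq:Riesz}
d(x_\beta,E_\beta)>t\|x_\beta\|\qquad(\beta<\omega_1),
\end{equation}
since at each step of the recursion $E_\beta$ fails to be dense. Fix such a sequence, and put $E=E_{\omega_1}$. If $F\cap\delta=\varnothing$, then $d(\cdot,E_\delta)$ is a norm on $E_F$, as one sees by considering the largest index in the support of a vector.

\begin{definition}
Let $\mathbb{O}$ be the set of finite $F\subseteq\omega_1$ such that
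\begin{equation}\label{eq:condition}
d\big(x_\beta,E_\beta+E_{F\setminus\{\beta\}}\big)>t\|x_\beta\|\qquad\text{for every }\beta\in F,
\end{equation}
ordered by reverse inclusion.
\end{definition}

The poset $\mathbb{O}$ contains all singletons and is closed under subsets. So $F$ and $G$ are compatible if and only if $F\cup G\in\mathbb{O}$. If $A$ is the union of a filter in $\mathbb{O}$, then $\{x_\beta:\beta\in A\}$ is $t$-orthogonal.

\begin{proposition}\label{Proposition:ccc}
The poset $\mathbb{O}$ is ccc. Moreover, there is $F^*\in\mathbb{O}$ such that, for every $\alpha<\omega_1$, the set $\{F:F\not\subseteq\alpha\}$ is dense below $F^*$.
\end{proposition}

\begin{proof}
Consider an uncountable set of conditions. We may assume that it is a $\Delta$-system with root $H$, and that all its members satisfy \eqref{eq:condition} with a fixed $t'>t$ in place of $t$. Choose distinct members $F_\delta$, $\delta<\omega_1$, with $(F_\delta\setminus H)\cap\delta=\varnothing$. Fix $1<\theta<t'/t$. Apply Lemma \ref{Lemma:pressing} with $D_\delta=E_\delta$, $V_\delta=E_{F_\delta\setminus H}$, and $N_\delta=d(\cdot,E_\delta)$. Take $\gamma<\delta$ in $S$ with $H\subseteq\gamma$. Then $F_\gamma\subseteq\delta$.

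We verify \eqref{eq:condition} for $F=F_\gamma\cup F_\delta$. For $\beta\in F_\delta\setminus H$, it is the same inequality as for $F_\delta$. Let $\beta\in F_\gamma$ and $w\in x_\beta+E_\beta+E_{F\setminus\{\beta\}}$. Write $w=y+T_\delta a$ with
\[
y\in x_\beta+E_\beta+E_{F_\gamma\setminus\{\beta\}}\subseteq E_\delta.
\]
Then $|a|\leq\|w\|$. Put $b=T_\gamma a$ if $\beta\in H$, and $b=Ra$ otherwise. In the second case $\beta\geq\gamma$, so $b\in E_\beta$. In both cases $b\in E_\beta+E_{F_\gamma\setminus\{\beta\}}$ and $\|T_\delta a-b\|\leq\theta|a|$. Therefore
\[
t'\|x_\beta\|\leq\|y+b\|\leq\theta\|w\|.
\]
Since $t'/\theta>t$, this shows that $F\in\mathbb{O}$.

Suppose that the union of the generic filter is forced to be bounded in $\omega_1$. By the ccc, it is then forced to be contained in a fixed $\alpha<\omega_1$. This is impossible, as $\{\alpha\}\in\mathbb{O}$. Any condition forcing the union to be unbounded can serve as $F^*$.
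\end{proof}

\subsection{Stability}

We now show that $\mathbb{O}$ is stable whenever there is a need to force with it.

\begin{lemma}\label{Lemma:contraction}
Suppose that $E$ has no uncountable $t$-orthogonal subset. Then every separable subspace $D$ is contained in a separable subspace $D^*$ with the following property. For every finite-dimensional $V\subseteq E$ on which $d(\cdot,D)$ is a norm, there is $s<1$ such that
\[
d(v,D^*)\leq s\,d(v,D)\qquad(v\in V).
\]
\end{lemma}

\begin{proof}
We first show that every separable $D$ lies in a separable $D^+$ such that $d(v,D^+)<d(v,D)$ whenever $d(v,D)>0$. Otherwise, we can recursively choose vectors $v_\alpha$, $\alpha<\omega_1$, with
\[
d\big(v_\alpha,D+\operatorname{span}\{v_\beta:\beta<\alpha\}\big)=d(v_\alpha,D)>0.
\]
After subtracting elements of $D$, we may assume that $t\|v_\alpha\|\leq d(v_\alpha,D)$. Apply Lemma \ref{Lemma:basic}(1) repeatedly to the seminorm $p=d(\cdot,D)$, with $\theta=1$. For finite sums this gives
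\[
\Big\|\sum_\alpha\lambda_\alpha v_\alpha\Big\|\geq p\Big(\sum_\alpha\lambda_\alpha v_\alpha\Big)\geq\max_\alpha p(\lambda_\alpha v_\alpha)\geq t\max_\alpha\|\lambda_\alpha v_\alpha\|,
\]
contrary to the hypothesis.

Put $D^0=D$, $D^{n+1}=(D^n)^+$, and $D^*=\bigcup_nD^n$. We prove by induction on $n=\dim V$ that $d(\cdot,D^n)\leq sp$ on $V$ for some $s\in(0,1)$. This is trivial for $n=0$. Let $\dim V=n+1$, let $U$ be a hyperplane of $V$, and let $s$ work for $U$. Fix $1<\theta<1/s$. Choose $z\in V\setminus U$ with $p(z)\leq\theta\rho$, where $\rho=p(z,U)>0$.

If $z'\in z+U$ and $p(z')\leq\theta\rho$, then $d(z-z',D^n)\leq s\theta\rho<\rho\leq p(z')$. Hence $d(z,D^n)\leq p(z')$. Taking the infimum over $z'$ gives $d(z,D^n)\leq\rho$, and therefore $d(z,D^{n+1})<\rho$.

For $v=y+\lambda z$ with $y\in U$, we have $|\lambda|\rho\leq p(v)$ and $p(y)\leq\theta p(v)$. Thus
\[
d(v,D^{n+1})\leq\max\big\{s\theta,\ d(z,D^{n+1})/\rho\big\}\,p(v),
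\]
and the constant is less than $1$.
\end{proof}

\begin{proposition}\label{Proposition:stable}
If $E$ has no uncountable $t$-orthogonal subset, then $\mathbb{O}$ is stable.
\end{proposition}

\begin{proof}
Fix $\delta<\omega_1$. It suffices to show that there are only countably many sets
\[
\tau(F):=\{G\in\mathbb{O}:G\subseteq\delta\text{ and }F\cup G\in\mathbb{O}\}\qquad(F\in\mathbb{O}).
\]
Let $D^*$ be given by Lemma \ref{Lemma:contraction} for $D=E_\delta$. Choose a countable set $W$ of representatives for the cosets of the lattice $\{y\in D^*:\|y\|<1\}$ in $D^*$.

Given $F\in\mathbb{O}$, let $V=E_{F\setminus\delta}$, and let $s<1$ be as in the lemma. Choose $\theta>1$ with $s\theta<1$, and an isomorphism $T:K^n\to V$ with $|a|\leq d(Ta,E_\delta)\leq\theta|a|$. Then $d(Te_i,D^*)<1$, so there are $w_1,\ldots,w_n\in W$ with $\|Te_i-w_i\|<1$. For $y\in E_\delta$ and $a\neq0$ we have $\|Ta-\sum_ia_iw_i\|<|a|\leq\|y+Ta\|$. Consequently,
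\begin{equation}\label{eq:type}
\|y+Ta\|=\Big\|y+\sum_ia_iw_i\Big\|\qquad(y\in E_\delta,\ a\in K^n).
\end{equation}

Let $G\subseteq\delta$ be a condition. The inequality \eqref{eq:condition} for $F\cup G$ holds at every $\beta\in F\setminus\delta$, because $F\in\mathbb{O}$. By \eqref{eq:type}, its validity at the points $\beta<\delta$ is determined by $G$, $F\cap\delta$, and $(w_1,\ldots,w_n)$. So $\tau(F)$ depends only on $F\cap\delta$ and $(w_1,\ldots,w_n)$, for which there are countably many possibilities.
\end{proof}

\section{Realization}\label{Section:realization}

It remains to construct a nonseparable strongly polar space from $\diamondsuit$, and a model in which no such space exists.

\subsection{Spaces}

For a set $F$ of functionals, we write $F^\perp$ for the intersection of their kernels.

\begin{theorem}\label{Theorem:diamond}
Assume $\diamondsuit$. Then there is a nonseparable strongly polar Banach space over $K$.
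\end{theorem}

\begin{proof}
Let $E$ be the vector space with basis $(x_\beta)_{\beta<\omega_1}$, and let $E_\beta$ be the span of $\{x_\gamma:\gamma<\beta\}$. Fix a countable dense subfield $K_0$ of $K$. Let $Z_\delta$ be the $K_0$-span of $\{x_\gamma:\gamma<\delta\}$, and let $g_\delta:Z_\delta\to\mathbb{R}$ be given by $\diamondsuit$.

By recursion on $\beta\in[\omega,\omega_1)$ we define:
\begin{itemize}
\item a norm on $E_\beta$;
\item a countable family $\Phi_\beta$ of continuous functionals on $E_\beta$;
\item a countable family of \emph{promises} $(q,c,(F_k)_{k\geq1})$, where $q$ is a continuous seminorm on $E_\beta$, $c\geq0$, and each $F_k$ is a finite subset of $\Phi_\beta$.
\end{itemize}
Once introduced, a functional or a promised seminorm is extended at every later stage with a uniform bound, and we identify it with its extensions. A promise is \emph{active at $\beta$} if $c>0$ and $\|q\|_{E_\beta\cap F^\perp}\geq c$ for every finite $F\subseteq\Phi_\beta$. We start with the maximum norm on $E_\omega$ and with empty families.

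\smallskip\noindent\emph{Limit stages.} At a limit $\delta>\omega$, take unions. Suppose that $g_\delta$ is the restriction of a continuous seminorm $q$ on $E_\delta$, which is then unique. Put
\[
c=\inf\{\|q\|_{E_\delta\cap F^\perp}:F\subseteq\Phi_\delta\text{ finite}\},
\]
and choose finite $F_k\subseteq\Phi_\delta$ with $\|q\|_{E_\delta\cap F_k^\perp}<c+1/k$. Add the promise $(q,c,(F_k))$, which we say is \emph{born at $\delta$}. If $c>0$, it is active at $\delta$.

\smallskip\noindent\emph{Successor stages.} Fix a countable dense set $W_\beta\subseteq E_\beta$. We choose $u=u^\beta\in\mathcal{N}(E_\beta)$ such that:
\begin{itemize}
\item[(a)] every $f\in\Phi_\beta$ vanishes on $u_n$ for all sufficiently large $n$;
\item[(b)] for every promise $(q,c,(F_k))$ active at $\beta$ and every $w\in W_\beta$, there are $n,k$ such that $u_m\in F_k^\perp$ for all $m\geq n$, and $q(s_n(u)-w)>(c+1/k)r_n$.
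\end{itemize}
If no promise is active, take $u=0$. Otherwise, list in a sequence all pairs consisting of an active promise and an element of $W_\beta$. Write $\Phi_\beta$ as a union of finite sets $H_n$. We choose the $u_n$ together with increasing finite sets $G_n\subseteq\Phi_\beta$, starting from $G_0=\varnothing$.

At step $n$, consider the $n$-th pair $((q,c,(F_k)),w)$. By activity and \eqref{eq:norming}, there is $v\in E_\beta\cap G_n^\perp$ with $\|v\|\leq r_n$ and $q(v)>cr_{n+1}$. By the ultrametric inequality, some choice of $u_n\in\{0,v\}$ gives $q(s_{n+1}(u)-w)\geq q(v)$. Pick $k$ with $q(v)>(c+1/k)r_{n+1}$, and put $G_{n+1}=G_n\cup F_k\cup H_n$. This ensures (a) and (b).

Put $E_{\beta+1}=E_\beta[u]$, with $x_\beta$ as the new vector. For each promise, extend $q$ to $q^{u,c}$ as in \eqref{eq:extension}. Extend each $f\in\Phi_\beta$ by
\[
f(x_\beta):=\lim_nf(s_n(u)),
\]
where the sequence is eventually constant by (a). By \eqref{eq:extension}, this preserves every inequality of the form $|f|\leq C\|\cdot\|$ or $|f|\leq q$. Finally, form $\Phi_{\beta+1}$ by adding countably many functionals, so that every promised seminorm $q$ satisfies
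\begin{equation}\label{eq:polar}
q=\sup\{|f|:f\in\Phi_{\beta+1},\ |f|\leq q\}\quad\text{on }E_{\beta+1}.
\end{equation}
This is possible because $E_{\beta+1}$ is separable.

\smallskip\noindent\emph{Verification.} The vectors $x_\beta$ are at mutual distance at least $1$, so $E$ is nonseparable. We show that every continuous seminorm $p$ on $E$ is polar. The completion of $E$ is then the required space.

Let $c$ be the infimum of $\|p\|_{F^\perp}$ over all finite $F\subseteq\bigcup_\beta\Phi_\beta$. There is a closed unbounded set of limit ordinals $\delta>\omega$ with the following two properties: the infimum over finite $F\subseteq\Phi_\delta$ is already $c$, and $\|p\|_{E_\delta\cap F^\perp}=\|p\|_{F^\perp}$ for all such $F$. Let $S$ be the stationary set of those $\delta$ for which also $g_\delta=p|_{Z_\delta}$.

Fix $\delta\in S$. The promise born at $\delta$ has the form $(q,c,(F_k))$, where $q=p$ on $E_\delta$ and $\|p\|_{F_k^\perp}<c+1/k$. For $\beta\geq\delta$ and each $k$, the vector $x_\beta-s_n(u^\beta)$ lies in $F_k^\perp$ for all large $n$, and has norm at most $r_n$. Hence
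\begin{equation}\label{eq:tails}
\limsup_np\big(x_\beta-s_n(u^\beta)\big)\leq c.
\end{equation}

\begin{claim*}
Let $\beta\geq\delta$, and suppose that $p=q$ on $E_\beta$. If $c=0$ or the promise is active at $\beta$, then $p(x_\beta,E_\beta)\geq c$, and $p=q$ on $E_{\beta+1}$.
\end{claim*}

Write $s_n=s_n(u^\beta)$. For the first assertion we may assume $c>0$. Given $w\in W_\beta$, take $n,k$ as in (b). Then $x_\beta-s_n\in F_k^\perp$, so
\[
p(x_\beta-s_n)\leq(c+1/k)r_n<p(s_n-w).
\]
Thus $p(x_\beta-w)=p(s_n-w)>c$. By density, $p(x_\beta,E_\beta)\geq c$. Together with \eqref{eq:tails} and the ultrametric inequality, this gives
\[
p(y+x_\beta)=\max\Big\{c,\ \limsup_np(y+s_n)\Big\}=q(y+x_\beta)\qquad(y\in E_\beta),
\]
which proves the Claim. Taking $\beta=\delta$, we see that $p(x_\delta,E_\delta)\geq c$ for every $\delta\in S$.

Now suppose that $\delta\in S$ and $S\cap\delta$ is infinite. We show that, if $c>0$, the promise born at $\delta$ is active at every $\beta\geq\delta$. Let $F\subseteq\Phi_\beta$ be finite, $m>|F|$, and $\theta>1$. Choose $\delta_1<\cdots<\delta_m$ in $S\cap\delta$. By \eqref{eq:tails}, for large $n$ the vectors $z_i=x_{\delta_i}-s_n(u^{\delta_i})$ satisfy
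\[
\|z_i\|\leq\theta,\qquad c\leq p(z_i,E_{\delta_i})\leq p(z_i)\leq\theta c.
\]
By Lemma \ref{Lemma:basic}(1), every $z=\sum_i\lambda_iz_i$ satisfies
\[
c\|z\|\leq\theta\max_ip(\lambda_iz_i)\leq\theta^{m+1}p(z).
\]
The $z_i$ span an $m$-dimensional subspace of $E_\delta$, and this subspace contains a nonzero element of $F^\perp$. Since $q=p$ on $E_\delta$, we get $\|q\|_{E_\beta\cap F^\perp}\geq c\theta^{-m-1}$. Letting $\theta\to1$ proves activity.

For such $\delta$, the Claim and induction on $\beta$ show that $p=q$ on all of $E$. A functional in $\Phi_{\delta+1}$ that is dominated by $q$ on $E_{\delta+1}$ remains so on $E$. By \eqref{eq:polar}, for every $x\in E_\delta$ we therefore have
\[
p(x)=\sup\{|f(x)|:f\text{ linear on }E,\ |f|\leq p\}.
\]
Since $\delta$ can be taken arbitrarily large, $p$ is polar.
\end{proof}

\subsection{Models}

\begin{theorem}\label{Theorem:model}
Assume GCH. There is a ccc forcing extension in which:
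\begin{enumerate}
\item there is a Luzin set;
\item for every Polish densely valued non-Archimedean field $K$ and every $t\in(0,1)$, every nonseparable normed space over $K$ contains an uncountable $t$-orthogonal set.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{code} consists of a countable densely valued non-Archimedean field $K_0$, a number $t\in(0,1)$, and a norm satisfying \eqref{eq:Riesz} on the $K_0$-vector space with basis $(x_\beta)_{\beta<\omega_1}$. A code can be represented by a subset of $\omega_1$.

In any ccc extension containing the code, let $K$ be the completion of $K_0$. The norm extends by continuity to the $K$-vector space $E$ with the same basis. The extension still satisfies \eqref{eq:Riesz}, so it is a norm. Since $t$-orthogonality can be tested with scalars from $K_0$, an uncountable $t$-orthogonal subset of $E$ remains so in further ccc extensions.

We perform a finite support iteration of length $\omega_2$ of ccc posets of size at most $\aleph_1$. Every subset of $\omega_1$ in the final model belongs to an intermediate model. By GCH and the bookkeeping used in the consistency proof of Martin's Axiom \cite[Chapter VIII]{Kunen}, we can arrange that every code in the final model is considered at some stage.

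If at that stage the associated space $E$ has an uncountable $t$-orthogonal subset, we use the trivial poset. Otherwise, we force with the part of $\mathbb{O}$ below the condition $F^*$ of Proposition \ref{Proposition:ccc}. This poset is ccc and adds an uncountable $t$-orthogonal subset of $E$. It is stable by Proposition \ref{Proposition:stable}.

The ground model has a Luzin set, so (1) follows from Lemma \ref{Lemma:Luzin}. In the final model, every space as in (2) contains a sequence satisfying \eqref{eq:Riesz}. The span of this sequence is isometric to the space associated with a code, which gives (2).
\end{proof}

We can now assemble the proofs of the two main results.

\begin{proof}[Proof of Theorem \ref{Theorem:main}]
(1) If $E$ has density at most $\kappa$ and $p$ is a continuous seminorm on $E$, then the normed space $(E/\ker p,p)$ has density at most $\kappa$. So $p$ is polar by Proposition \ref{Proposition:MA}.

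(2) This is Theorem \ref{Theorem:diamond}.

(3) Work in the model of Theorem \ref{Theorem:model}. Every nonseparable Banach space contains an isomorphic copy of $c_0(\omega_1)$. By Proposition \ref{Proposition:obstruction}, it has a closed subspace that is not weakly closed. Thus the four conditions of Lemma \ref{Lemma:implications} are equivalent. If $E$ is a strongly polar locally convex space, then every $\widehat E_p$ is strongly polar, and hence separable. So $E$ is of countable type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:orthogonal}]
(1) Apply $\mathrm{MA}(\aleph_1)$ to the part of $\mathbb{O}$ below $F^*$ and to the dense sets in Proposition \ref{Proposition:ccc}.

(2) Since $\diamondsuit$ implies CH, there is a Luzin set. By Lemma \ref{Lemma:implications} and Proposition \ref{Proposition:obstruction}, the space of Theorem \ref{Theorem:diamond} contains no isomorphic copy of $c_0(\omega_1)$.
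\end{proof}

\end{document}
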